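\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Ad}{\mathbf A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ah}{\widehat A}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PGL}{PGL}
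\DeclareMathOperator{\Gal}{Gal}

\title{Prescribed transcendental Brauer groups on double covers of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F22, 14G12; Secondary: 11G35, 14D05, 14J29}
\keywords{Brauer group, Brauer--Manin obstruction, double plane, cyclic algebra, vanishing cycle}

\begin{document}

\begin{abstract}
Let $k$ be a number field and let $A$ be a nonzero finite abelian group of odd order. We construct a smooth double cover $X$ of $\PP^2_k$ of geometric Picard rank $1$ with $\Br X/\Br k\cong A$. The classes are transcendental and are given by explicit cyclic algebras. The image of the adelic points of $X$ in $\Hom(A,\Q/\Z)$ can be any nonempty subset stable under negation. Thus, already over $\Q$, there is no bound on the order or on the number of the classes needed to obstruct the Hasse principle on such a surface.

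A second construction, which gives simply connected surfaces of Picard rank $1$, realizes every finite abelian group together with every admissible collection of local evaluation sets.
\end{abstract}
\maketitle

\section{Introduction}

A main reason for wanting explicit Brauer classes is that they can rule out rational points. If $X$ is a smooth projective variety over a number field $k$, then summing local invariants defines a map
\[
\ev\colon X(\Ad_k)\longrightarrow \Hom(\Br X/\Br k,\Q/\Z)
\]
which vanishes on $X(k)$. A subgroup of $\Br X/\Br k$ \emph{obstructs the Hasse principle} if $X(\Ad_k)\neq\emptyset$ and no character in the image of $\ev$ vanishes on it. When $X$ is simply connected and has geometric Picard rank $1$, every nonconstant class is transcendental, that is, nonzero over $\ol k$. Such classes are hard to write down, and it is harder still to know that one has found all of them.

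For a double cover of $\PP^2$, the geometric $2$-torsion classes were described by van Geemen \cite{vG} in the case of a general K3 surface, and by Ingalls, Obus, Ozman and Viray \cite{IOOV} in every degree. For K3 surfaces, the following is known.

\begin{thmnonum}[\cite{HVA,BVA}]
For $n=2$ and for $n=3$, there is a double cover of $\PP^2_\Q$, branched over a smooth sextic and of geometric Picard rank $1$, on which a class of order $n$ obstructs the Hasse principle.
\end{thmnonum}

One would like to know which groups and which obstructions occur on double planes at all. There is one evident constraint. The covering involution acts by $-1$ on $\Br X/\Br k$, because corestriction to $\PP^2$ lands in $\Br k$. So the image of $\ev$ is stable under negation. Our main result is that for groups of odd order there is no other constraint.

\begin{theorem}\label{thm:double}
Let $k$ be a number field, let $A\neq0$ be a finite abelian group of odd order, and let $\Sigma\subset\Ah:=\Hom(A,\Q/\Z)$ be a nonempty subset with $\Sigma=-\Sigma$. There is a double cover $X\to\PP^2_k$, branched over a smooth curve, such that
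\begin{enumerate}
\item $\Pic\ol X\cong\Z$;
\item $\Br X=\Br k\oplus A$, and $A$ injects into $\Br\ol X$;
\item the image of $\ev\colon X(\Ad_k)\to\Ah$ is exactly $\Sigma$.
\end{enumerate}
\end{theorem}

The surfaces and classes have a simple shape. Take an abelian cover of $\PP^2$ branched over $R=0$, and an irreducible plane curve $G=0$ over which it splits. Then
\begin{equation}\label{eq:shape}
X\colon\ z^2=(RW)^2+G,\qquad \alpha=\left(\chi,\ \frac{z+RW}{z-RW}\right),
\end{equation}
where $\chi$ runs over the characters of the cover and $W$ is a suitable form.

If we do not insist on a double plane, the parity and symmetry conditions both disappear, and we can prescribe the evaluation maps $\ev_v$ place by place.

\begin{theorem}\label{thm:general}
Let $k$ be a number field and $A\ne0$ a finite abelian group. For each place $v$ let $\Sigma_v\subset\Ah$ be nonempty. Assume that $\Sigma_v\subset\Ah[2]$ for real $v$, and that $\Sigma_v=\{0\}$ for complex $v$ and for all but finitely many $v$. There is a smooth projective simply connected surface $X$ over $k$ satisfying \textup{(1)} and \textup{(2)} above, such that $\ev_v(X(k_v))=\Sigma_v$ for every $v$.
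\end{theorem}

The conditions on the sets $\Sigma_v$ are necessary. Taking the image of $\ev$ to be $\Ah\setminus\{0\}$ gives the following.

\begin{cor}
For every nonzero finite abelian group $A$, there is a simply connected surface $X$ over $\Q$ of geometric Picard rank $1$ such that $\Br X/\Br\Q\cong A$ obstructs the Hasse principle and no proper subgroup does. If $A$ has odd order, then $X$ can be taken to be a smooth double plane.
\end{cor}

The main difficulty is to exclude further Brauer classes. Our surfaces have positive geometric genus, so $\Br\ol X$ has $\ell$-torsion for every prime $\ell$, while Hilbert's irreducibility theorem controls only finitely many primes at a time. We compute the monodromy invariants of $\Br\ol X$ integrally from the Brauer group of a threefold, and we dispose of almost all primes with a single Frobenius element.

\subsection{Related work and open questions}

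\subsubsection{Subgroups that obstruct}
Creutz and Viray \cite{CV} asked when the $d$-primary classes suffice on a variety of degree $d$. Corn and Nakahara \cite{CN} found an algebraic obstruction of order $3$ on a K3 double plane. Conic bundles whose obstruction needs arbitrarily many classes were constructed in \cite{BPP}, and Liang and Liu \cite{LL} prescribed the obstructing subgroups on normic bundles. In these constructions the classes are algebraic. Biswas and Creutz \cite{BC} realize finite abelian groups inside Brauer groups of elliptic surfaces over finite fields.

\subsubsection{Sources of the method}
The cancellation of residues in \eqref{eq:shape} is in the tradition of Artin and Mumford \cite{AM}, and curves that split in a cyclic cover play a related role in \cite[\S4]{IOOV}. Terasoma \cite{Ter} used $\ell$-adic Hilbert irreducibility to obtain Picard rank $1$. Harari \cite{Har} controls Brauer groups under specialization when the geometric Brauer group is finite. For hypersurfaces of dimension at least $3$ one has the Lefschetz theorem instead; see \cite{PV}. The threefold in Section~\ref{sec:general} is a Godeaux--Serre variety for a reductive group, as in \cite{Eke}.

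\subsubsection{What remains open}
We do not describe the odd torsion of an arbitrary double plane, and we do not obtain Theorem~\ref{thm:double} for groups of even order. Our surfaces have large degree, so the results say nothing about K3 surfaces or about uniform bounds within one family.

\subsection{Notation}
We fix an embedding $\ol k\subset\C$, and write $\ol Y=Y\times_k\ol k$. Topological terms refer to $Y(\C)$. Finite places $v$ are identified with normalized valuations.

\subsection{Outline}
Section~\ref{sec:back} collects standard facts, and Section~\ref{sec:pencils} proves the specialization result used for both theorems. In Section~\ref{sec:construct} we construct the classes \eqref{eq:shape} and compute the Brauer group of a pencil. Section~\ref{sec:local} evaluates the classes and proves Theorem~\ref{thm:double}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\section{Background on Brauer groups and thin sets}\label{sec:back}

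\subsection{Brauer groups and residues}
A reference for this subsection is \cite{CTS}. Let $Y$ be a smooth geometrically integral variety over $k$. By purity, $\Br Y$ consists of the classes in $\Br k(Y)$ with trivial residue along every prime divisor. The Kummer sequence and comparison with singular cohomology give
\begin{equation}\label{eq:kummer}
0\to\Pic\ol Y\otimes\Q/\Z\to\Hom(\HH_2(Y(\C),\Z),\Q/\Z)\to\Br\ol Y\to0 .
\end{equation}
If $Y$ is projective and $\Pic\ol Y\cong\Z$, the kernel of $\Br Y\to\Br\ol Y$ is the image of $\Br k$. The map $\Br k\to\Br Y$ is injective if $Y(\Ad_k)\neq\emptyset$.

For a field $K$ of characteristic $0$, a character $\psi\in\HH^1(K,\Q/\Z)$ and $u\in K^\times$, let $(\psi,u)$ be the class of the cyclic algebra. Suppose that $K\supset\ol k$ and that $\psi$ is given by $f^{1/n}$. The residue of $(\psi,u)$ at a divisorial valuation $v$ is then the class of $f^{v(u)}u^{-v(f)}$ modulo $n$th powers. Every element of $\Br K[s,s^{-1}]$ is uniquely of the form $\beta_0+(\psi,s)$ with $\beta_0\in\Br K$.

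We use one consequence of reciprocity \cite[Thm.~1]{AM}. If the residue of a class in $\Br\ol k(\PP^2)$ along a smooth curve is a cover ramified at a point $P$, then the class is also ramified along another curve through $P$.

For a finite subgroup $A\subset\Br Y$, define $\ev_v\colon Y(k_v)\to\Ah$ by $\ev_v(P)(\alpha)=\inv_v\alpha(P)$. This map is locally constant. If $Y$ is projective, it is zero for almost all $v$.

\subsection{Thin sets}
Let $T\subset\A^1_k$ be a nonempty open set.

\begin{theorem}[Serre]\label{thm:serre}\leavevmode
\begin{enumerate}
\item Let $\rho\colon\pi_1(T)\to\mathrm{GL}_r(\Z_\ell)$ be continuous. For $t\in T(k)$ outside a thin set, the specialized representation of $\Gal(\ol k/k)$ has the same image as $\rho$.
\item Given a thin subset of $T(k)$ and a finite set of places, there is a finite set $S'$ of other places such that the thin set is not dense in $\prod_{v\in S'}T(k_v)$.
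\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[\S10.6]{SerreMW} and \cite[Thm.~3.5.3]{SerreTopics}.
\end{proof}

\section{Brauer groups of surfaces in a pencil}\label{sec:pencils}

Let $T\subset\A^1_k$ be nonempty and open, and let $\mathcal X\to T$ be a smooth projective family of simply connected surfaces $X_t$. Let $\mathcal X\to Y$ be a morphism to a smooth geometrically integral $k$-variety. For $t\in T(\C)$, let $H=\HH_2(X_t(\C),\Z)$. This is a unimodular lattice, which we identify with $\HH^2(X_t(\C),\Z)$. Let $\Pi$ be the image of $\pi_1(T(\C),t)$ in its orthogonal group. We consider the following hypotheses, which do not depend on $t$.
\begin{enumerate}
\item[(H1)] The group $\Pi$ is generated by the reflections $x\mapsto x+\langle x,\delta\rangle\delta$, where $\delta$ runs over a set $\Delta$ of classes of square $-2$ forming one orbit under $\pm\Pi$.
\item[(H2)] The map $H\to\HH_2(Y(\C),\Z)$ is surjective, and its kernel is the span $\Lambda$ of $\Delta$.
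\item[(H3)] The group $\HH_2(Y(\C),\Z)$ has rank $1$, and a finite subgroup $A\subset\Br Y$ maps isomorphically onto $\Br\ol Y$.
\item[(H4)] We have $p_g(X_t)>0$ and $\rank H>\#A+2$.
\end{enumerate}

\begin{prop}\label{prop:special}
Assume \textup{(H1)--(H4)}. Let $S$ be a finite set of places, let $v_\infty\notin S$ be a place, and let $U_v\subset k_v$ be nonempty and open for $v\in S$. There is a point $t\in T(k)$, lying in $U_v$ for $v\in S$ and integral at the finite places outside $S\cup\{v_\infty\}$, with the following properties. We have $\Pic\ol X_t\cong\Z$, the group $A$ injects into $\Br\ol X_t$, and $\Br X_t$ is generated by $A$ and $\Br k$.
\end{prop}

By (H2) and (H3), the lattice $H^\Pi=\Lambda^\perp$ has rank $1$. It contains an ample class, so it has an ample generator $\eta$, and $\Lambda\otimes\Q=\eta^\perp$ is nondegenerate. Put
\[
B=(H/\Z\eta)\otimes\Q/\Z .
\]

\begin{lemma}\label{lem:invariants}
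The vectors of $H\otimes\Q_2$ with finite $\Pi$-orbit are the multiples of $\eta$. Pullback identifies $\Br\ol Y$ with $B^\Pi$.
\end{lemma}

\begin{proof}
A nonzero $\Pi$-stable subspace of $\Lambda\otimes K$, for a field $K\supset\Q$, is not orthogonal to all of $\Delta$. It therefore contains some $\delta\in\Delta$, and hence all of $\Delta$. So $\Pi$ acts absolutely irreducibly on $\Lambda\otimes\Q$. If a nonzero vector of $\Lambda\otimes\Q_2$ had finite orbit, then $\Pi$ would be finite. Its invariant form on $\Lambda\otimes\Q$ is unique up to scalars, so it would be definite. But $\delta^2=-2$, and $\Lambda\otimes\mathbb R$ contains positive vectors since $p_g>0$. This proves the first claim.

View $\Hom(H/\Lambda,\Q/\Z)$ inside $H\otimes\Q/\Z$. Its maximal divisible subgroup is $\eta\otimes\Q/\Z$. Since $\Br\ol Y$ is finite, \eqref{eq:kummer} identifies $\Br\ol Y$ with the image of $\Hom(H/\Lambda,\Q/\Z)$ in $B$. In particular the torsion subgroup of $H/\Lambda$ has order $\#A$.

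Each $\delta\in\Delta$ is primitive in $H/\Z\eta$. Indeed, if $\delta=m\epsilon+c\eta$ with $m\ge1$, then $-2=m\langle\epsilon,\delta\rangle$, so $m\le2$. If $m=2$, then $\Lambda\subset2H+\Z\eta$ by (H1). Then $H/\Lambda$ needs at least $\rank H-1$ generators, contrary to (H4).

Now let $x\in H\otimes\Q/\Z$ have $\Pi$-invariant image in $B$. Then $\delta\otimes\langle x,\delta\rangle=0$ in $B$ for all $\delta\in\Delta$. By primitivity $\langle x,\delta\rangle=0$, so $x\in\Hom(H/\Lambda,\Q/\Z)$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
Call $t\in T(k)$ \emph{$\ell$-generic} if $\Gal(\ol k/k)$ and $\pi_1(T)$ have the same image in the automorphism group of $\HH^2(\ol X_t,\Z_\ell(1))$. This image contains $\Pi$ and fixes $\eta$. Divisor classes have finite Galois orbits. So if $t$ is $2$-generic, Lemma~\ref{lem:invariants} gives $\Pic\ol X_t=\Z\eta$ and $\Br\ol X_t=B$.

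Choose $\delta_1,\dots,\delta_r\in\Delta$ forming a basis of $\Lambda\otimes\Q$. By linear independence, a vector fixed by the product of the corresponding reflections is orthogonal to every $\delta_i$. Thus $1$ is not an eigenvalue of this product on $H/\Z\eta$.

Fix a $2$-generic point $t_1$. By Chebotarev's theorem, there are infinitely many places $w$ whose Frobenius element $\phi$ does not have eigenvalue $1$ on $\HH^2(\ol X_{t_1},\Q_2(1))/\Q_2\eta$. Choose one outside $S\cup\{v_\infty\}$, of odd residue characteristic $p$, such that the family has a smooth projective model at $w$ near $t_1$. For all $t$ in a $w$-adic neighbourhood $U_w$ of $t_1$, the surfaces $X_t$ have the same smooth reduction. By \cite{Del}, the determinant
\[
c=\det\bigl(1-\phi\mid\HH^2(\ol X_t,\Q_\ell(1))/\Q_\ell\eta\bigr)
\]
is a rational number independent of $\ell\ne p$ and of $t\in T(k)\cap U_w$. It is nonzero.

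Let $\mathcal L$ be the finite set consisting of $2$, $p$ and the primes at which $c$ is not a unit. By Theorem~\ref{thm:serre} and strong approximation, there is a point $t\in T(k)\cap U_w$ that satisfies the given local conditions and is $\ell$-generic for all $\ell\in\mathcal L$. For $\ell\notin\mathcal L$, the map $1-\phi$ is invertible on $B[\ell^\infty]$, so this group has no nonzero Galois invariants. For $\ell\in\mathcal L$, its Galois invariants are fixed by $\Pi$. By Lemma~\ref{lem:invariants}, $A$ maps isomorphically onto the Galois invariants of $\Br\ol X_t$. The kernel of $\Br X_t\to\Br\ol X_t$ comes from $\Br k$, so we are done.
\end{proof}

\section{Split curves and Brauer elements of odd order}\label{sec:construct}

In this section and the next, $A\ne0$ has odd order. Choose a geometrically connected Galois cover of smooth curves $C\to\PP^1_k$ with group $\Ah$ \cite[\S4.2]{SerreTopics}. Let $R(x_0,x_1)$ be a squarefree form defining its branch locus. In $\PP^2$, the curve $R=0$ is geometrically a union of lines through $O=(0:0:1)$.

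Pull $C$ back along the projection from $O$, and let $\pi\colon Z\to\PP^2$ be the normalization of $\PP^2$ in the resulting function field. This is an $\Ah$-cover, \'etale outside $R=0$. The complement of $\pi^{-1}(O)$ is a line bundle over $C$, so it is smooth. Each $a\in A$ gives a character $\chi_a\in\HH^1(k(\PP^2),\Q/\Z)$.

\subsection{Curves on which the cover splits}

For $h\in\HH^0(Z,\pi^*\OO(m))$, let $G$ be the norm of $h$, a form of degree $m\cdot\#A$. Let $\Gamma\subset\PP^2$ be the curve $G=0$.

\begin{lemma}\label{lem:curve}
For $m$ large and $h$ general, the following hold.
\begin{enumerate}
\item The curve $\Gamma$ is geometrically integral and misses $O$. Its only singularities are nodes, and none lies on $R=0$.
\item It meets each geometric component of $R=0$ with odd multiplicity at every common point.
\item Each $\chi_a$ is trivial on $k(\Gamma)$ and on the residue field of every node.
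\item A character of $\ol k(\PP^2)$ that is unramified outside $R=0$ and trivial on $\ol k(\Gamma)$ equals some $\chi_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $m$, sections of $\pi^*\OO(m)$ have independent $1$-jets at any three smooth points of $Z$. The curve $\widetilde\Gamma\colon h=0$ is smooth and geometrically connected, and it misses $\pi^{-1}(O)$.

Outside $R=0$, the fibres of $\pi$ vary in two dimensions. It is three conditions for $\widetilde\Gamma$ to contain three points of a fibre, or two points with the same tangent direction in $\PP^2$. Over $R=0$, the fibres vary in one dimension. It is two conditions for $\widetilde\Gamma$ to contain two points of such a fibre, or to be tangent at one of them to the ramification curve or to $\ker d\pi$. So none of these happens for general $h$. It follows that $\widetilde\Gamma\to\Gamma$ is the normalization and that (1) holds. The multiplicities in (2) are ramification indices of $\pi$, which are odd.

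The cover has a section over $\widetilde\Gamma$. So $\chi_a$ is trivial on $k(\Gamma)$, and at a node it becomes trivial over an extension of degree at most $2$. Its order is odd, which gives (3).

A character $\psi$ as in (4) comes from $\PP^1$, because the complement of $R=0$ is an $\A^1$-bundle over an open subset of $\PP^1$. The map $\widetilde\Gamma\to C$ is unramified over $R=0$ and kills $\psi$. Thus the pullback of $\psi$ to $\ol C$ is everywhere unramified, and defines a connected \'etale cover $C'\to\ol C$. The corresponding finite normal cover of $\ol Z$ is trivial over $\widetilde\Gamma$. The preimage of $\widetilde\Gamma$ in it is ample, hence connected. So $C'=\ol C$, which proves (4).
\end{proof}

\subsection{The Brauer elements}

Fix $G$ as in Lemma~\ref{lem:curve}, up to a scalar, of large even degree $2d$. Put $e=d-\deg R$. Let $V$ be the threefold
\[
z^2=R^2w^2+G
\]
in the total space of $\OO(d)\oplus\OO(e)$ over $\PP^2$. At a singular point we have $z=Rw=0$ and $G=dG=0$. So the singular locus $\mathcal N$ of $V$ consists of the points $z=w=0$ over the nodes of $\Gamma$. Put $V^\circ=V\setminus\mathcal N$. For a form $W$ of degree $e$, the equation $w=W$ cuts out the double plane
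\[
X_W\colon\ z^2=(RW)^2+G .
\]
Let $s=z+Rw$ and $s'=z-Rw$, so that $ss'=G$. Define $\alpha_a=(\chi_a,s/s')\in\Br k(V)$.

\begin{lemma}\label{lem:unramified}
The map $a\mapsto\alpha_a$ is a homomorphism $A\to\Br V^\circ$.
\end{lemma}

\begin{proof}
The fibres of $V\to\PP^2$ are curves, so every prime divisor dominates $\PP^2$ or a curve in it. Residues can occur only over $\Gamma$ and over $R=0$. Over $\Gamma$, the character $\chi_a$ is unramified and has trivial restriction, so the residue vanishes. Along a divisor over $R=0$, the function $s/s'$ restricts to $1$. It is then an $n$th power in the henselization for every $n$, and again the residue vanishes.
\end{proof}

\subsection{The Brauer group of a pencil}

Let $W_0,W_1$ be general forms of degree $e$. The surfaces $X_{W_0+tW_1}$, for $t\in\A^1$, are the fibres of the double cover of $\PP^2\times\A^1$ given by
\[
z^2=\Phi,\qquad \Phi=R^2(W_0+tW_1)^2+G .
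\]
Let $Y$ be the open subset of this threefold that maps to $V^\circ$.

\begin{lemma}\label{lem:lefschetz}
The variety $Y$ is smooth, and the smooth members of the pencil satisfy \textup{(H1)} and \textup{(H2)}.
\end{lemma}

\begin{proof}
The total space of $\OO(e)$ is the cone over the $e$th Veronese surface with its vertex removed. The graphs $w=W$ are the hyperplane sections that miss the vertex. The branch curve of $X_W$ is the corresponding section of the irreducible surface $D\colon R^2w^2+G=0$, which is singular only at the image of $\mathcal N$. The base curve of a general pencil is transverse to $D$ and misses these points. So singular members arise in two ways.

First, the hyperplane may be tangent to $D$ at a smooth point. A general pencil meets the dual variety of $D$ transversally at general points. By biduality, such a member has one node, which is a nondegenerate critical point of $t$ on the smooth threefold $Y$. The local monodromy is the reflection in a vanishing cycle of square $-2$. The dual variety is irreducible, so by Zariski's theorem on general lines these vanishing cycles are conjugate under $\Pi$ up to sign; see \cite[\S7]{Lam}.

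Second, $W_0+t_1W_1$ may vanish at a node of $\Gamma$. There the quadratic part of $\Phi$ is nondegenerate, and for a general pencil so is its restriction to $t=t_1$. By the Morse lemma with parameters, the family is locally $z^2=xy+\tau^2$, where $\tau$ is a coordinate on $\A^1$. A small analytic resolution of this point is submersive over the $\tau$-disc, so the local monodromy is trivial.

Resolve all points of the second kind in this way. We obtain a complex manifold with a proper map to $\C$ whose critical points are those of the first kind. Up to homotopy, it is a smooth fibre with a $3$-cell attached along each vanishing cycle. The manifold $Y(\C)$ is obtained from it by deleting submanifolds of real codimension $4$, which does not change $\HH_2$. Taking for $\Delta$ the orbit of the vanishing cycles gives (H1) and (H2). The set $\Delta$ is nonempty because $\rank H>1$, while $\HH_2(Y(\C),\Z)$ has rank $1$ by \eqref{eq:kummer} and the next proposition.
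\end{proof}

\begin{prop}\label{prop:BrY}
The group $\Pic\ol Y$ is infinite cyclic, generated by $\OO(1)$. The map $a\mapsto\alpha_a$ is an isomorphism $A\to\Br\ol Y$.
\end{prop}

\begin{proof}
We work over $\ol k$. First we list the divisors of $Y$ over an irreducible curve $E\subset\PP^2$. They all have multiplicity $1$.
\begin{enumerate}
\item[(a)] If $E$ is not a component of $RW_1G=0$, there is one divisor. Its function field is generated over $\ol k(E)$ by the transcendental element $s$.
\item[(b)] If $E=\Gamma$, there are two, namely $s=0$ and $s'=0$. Each has a function field that is rational over $\ol k(\Gamma)$, and that of the second is generated by $s$.
\item[(c)] If $E$ is a component of $RW_1=0$, the preimage is $\widetilde E\times\A^1$, where $\widetilde E\to E$ is the double cover $z^2=(RW_0)^2+G$.
\end{enumerate}
In case (c), the curve $E$ is smooth, and $\widetilde E\to E$ is ramified at a point that lies on no other component of $RW_1=0$. For a line this follows from Lemma~\ref{lem:curve}(2), and for $W_1=0$ from the generality of $W_1$. In particular $\widetilde E$ is irreducible.

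Outside $RW_1G=0$, the coordinate $s$ identifies $Y$ with a $\Gm$-torsor over an open subset of $\PP^2$. The divisors in (b) and (c) have classes in $\Z\cdot\OO(1)$. Hence $\OO(1)$ generates $\Pic\ol Y$. It has infinite order because it is ample on the fibres over $\A^1$.

Let $K=\ol k(\PP^2)$ and let $\beta\in\Br\ol Y$. On the generic fibre over $\PP^2$ we can write
\[
\beta=\beta_0+(\psi,s/\lambda^d),\qquad\beta_0\in\Br K,\quad\psi\in\HH^1(K,\Q/\Z),
\]
where $\lambda$ is a linear form. The character $\psi$ does not depend on $\lambda$. Since $s/s'=s^2/G$, the character attached to $\alpha_a$ is $2\chi_a$. So $A\to\Br\ol Y$ is injective.

Let $\psi$ be given by $f^{1/n}$. In cases (a) and (b), choose $\lambda$ not vanishing on $E$, and consider the divisor whose function field is generated by $s$. The residue of $\beta$ there is an element of $\ol k(E)^\times$ times $(s/\lambda^d)^{-v_E(f)}$. Hence $n\mid v_E(f)$, and $\psi$ is unramified along $E$.

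The involution $\iota\colon z\mapsto-z$ sends $s$ to $-s'$. So $(\psi,s/s')=\beta-\iota^*\beta$ lies in $\Br\ol Y$. Its residue along $s=0$ shows that $\psi$ is trivial on $\ol k(\Gamma)$. For $E\colon W_1=0$, the function $s/s'$ on $\widetilde E$ has a simple zero over each point of $E\cap\Gamma$, so once more $n\mid v_E(f)$. By Lemma~\ref{lem:curve}(4), $\psi=\chi_a$ for some $a$. As $\#A$ is odd, we may subtract $\alpha_{a/2}$ and assume that $\psi=0$.

Now $\beta=\beta_0$. The residue of $\beta_0$ along $E$ is trivial in cases (a) and (b). In case (c) it is trivial or equal to the class of $\widetilde E\to E$. The second possibility violates reciprocity at the ramification point found above. So $\beta_0\in\Br\PP^2_{\ol k}=0$.
\end{proof}

This gives (H3). A smooth double plane branched in degree $2d$ is simply connected, with $p_g=\binom{d-1}{2}$ and $b_2=2+(2d-1)(2d-2)$; see \cite[\S3]{IOOV}. So (H4) holds for large $d$.

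\section{Local evaluation on double planes}\label{sec:local}

\subsection{Places with trivial evaluation}

\begin{lemma}\label{lem:trivial}
Suppose that $G(P_0)=1$ for some $P_0\in k^3$.
\begin{enumerate}
\item For all but finitely many $v$, the following holds for every $v$-integral form $W$ with $X_W$ smooth: the set $X_W(k_v)$ is nonempty and $\ev_v$ vanishes on it.
\item For each finite place $v$, the same holds for every $W$ with $X_W$ smooth that is sufficiently close to $0$.
\item For archimedean $v$, the same holds for every $W$ with $X_W$ smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth $X_W$ misses $\mathcal N$, so the evaluation is defined.

(1) After inverting finitely many primes, the classes $\alpha_a$ extend to the complement of the closure of $\mathcal N$ in the evident model of $V$. By Lemma~\ref{lem:curve}(3), we may also assume that the cover is \'etale near that closure and trivial on it. If $W$ is $v$-integral, every $P\in X_W(k_v)$ is an integral point of the model. If $P$ does not reduce into the closure of $\mathcal N$, then $\alpha_a(P)\in\Br\OO_v=0$. If it does, then $\chi_a$ is trivial at $P$ and at all nearby points by Hensel's lemma, and $\alpha_a(P)=0$ by continuity.

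For almost all $v$, the reduction of $G$ is geometrically a nonsquare on the lines of $R=0$. Then $X_W$ has geometrically integral reduction for every integral $W$. The Lang--Weil estimates and Hensel's lemma give a $k_v$-point once the residue field exceeds a bound depending only on $d$.

(2) By Lemma~\ref{lem:curve}(3), the map $\ev_v$ vanishes near each point of $\mathcal N(k_v)$. So it extends by zero to a locally constant function on $V(k_v)$. The surface $w=0$ is smooth outside $\mathcal N$, and $s/s'=1$ on it. Hence $\ev_v$ vanishes on its compact set of $k_v$-points, and therefore on a neighbourhood of that set. This neighbourhood contains $X_W(k_v)$ for small $W$. Also $1+(RW)^2(P_0)$ is a square for small $W$.

(3) The number $1+(RW)^2(P_0)$ is a square in $k_v$, and $\Br k_v$ has no odd torsion.
\end{proof}

\subsection{The distinguished place}

\begin{lemma}\label{lem:v0}
There are a finite place $v_0$, a vector $P_0\in k^3$, and a form $G$ as in Section~\ref{sec:construct} with $G(P_0)=1$, with the following property. For all $W$ in a nonempty open set of forms over $k_{v_0}$ with $X_W$ smooth, we have $\ev_{v_0}(X_W(k_{v_0}))=\Sigma$.
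\end{lemma}

\begin{proof}
Take $v_0$ of good reduction for the cover, with large odd residue characteristic, and put $K=k_{v_0}$. By the Weil bounds for the twists of $C$, every element of $\Ah$ is the Frobenius element of an unramified fibre of $\pi$ over a $K$-point outside $R=0$. So we can choose disjoint nonempty compact open sets $B_\tau\subset\PP^2(K)$ for $\tau\in\Sigma$, missing $R=0$, over which the fibres are unramified with Frobenius $\tau/2$. Choose $P_0$ with $R(P_0)\neq0$. Let $U$ be a compact open neighbourhood of $R=0$ in $\PP^2(K)$ that misses $P_0$ and the sets $B_\tau$.

Let $\varpi$ be a uniformizer and $\epsilon$ a nonsquare unit. Choose an integer $r_0\in K$ such that $r_0^2+1$ is a nonsquare unit. Define locally constant functions on $\PP^2(K)$ by
\[
(g,r)=\begin{cases}
(\epsilon,0)&\text{on }U,\\
(1,\varpi^{-1})&\text{on the sets }B_\tau,\\
(1,r_0)&\text{elsewhere.}
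\end{cases}
\]

Let $N$ be an anisotropic ternary cubic form over $K$. The functions $f/N^j$ with $\deg f=3j$ form an algebra that separates the points of $\PP^2(K)$. By the nonarchimedean Stone--Weierstrass theorem \cite{Kap}, they are dense in the continuous functions. Since $r$ vanishes near $R=0$, it is a combination with continuous coefficients of finitely many functions of the form $Rf/N^j$. It is therefore a limit of functions of that form. Multiplying numerators and denominators by powers of $N$, we find, for every large even $j$, forms $h_0$ and $W$ over $K$ with
\[
|h_0/N^j-g|<1,\qquad |RW/N^{i}-r|<1,\qquad\text{where } i=j\cdot\#A/2 .
\]
Take $h$ over $k$, general and close to $\pi^*h_0$, and let $G$ be its norm. Then $|G/N^{2i}-g^{\#A}|<1$. The inequality for $W$ is an open condition.

Outside the sets $B_\tau$, the function $((RW)^2+G)/N^{2i}$ takes nonsquare values, so $X_W$ has no $K$-points there. On $B_\tau$ it takes square values of valuation $-2$. At the two points of $X_W$ over a point of $B_\tau$, one of $s/N^i$ and $s'/N^i$ has valuation $-1$, and their product is a unit. Thus $v_0(s/s')$ takes the two values $\pm2$. The character $\chi_a$ is unramified there with Frobenius value $(\tau/2)(a)$, so $\ev_{v_0}$ takes the values $\pm\tau$. The image is therefore $\Sigma\cup-\Sigma=\Sigma$.

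Finally, $G(P_0)=c^2$ for some $c\in K^\times$. Replacing $G$ by $G/G(P_0)$ and $W$ by $W/c$ changes neither the surface over $K$ nor $s/s'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

Choose $v_0$ and $G$ by Lemma~\ref{lem:v0}, with $d$ large. Let $S$ consist of $v_0$ and the finite places excluded in Lemma~\ref{lem:trivial}(1). Lemmas~\ref{lem:trivial}(2) and~\ref{lem:v0} give a nonempty open condition on $W$ at each $v\in S$. The $S$-integral forms over $k$ satisfying these conditions contain a coset of a full lattice, so they are Zariski dense. Choose a general $W_0$ among them and a general $S$-integral form $W_1$.

By Section~\ref{sec:construct}, the pencil satisfies (H1)--(H4). Apply Proposition~\ref{prop:special} with $v_\infty$ archimedean and with $U_v$ a small neighbourhood of $0$ for $v\in S$. We obtain an $S$-integral form $W=W_0+tW_1$ that still satisfies the local conditions. The surface $X=X_W$ has points everywhere locally. Its evaluation set is $\Sigma$ at $v_0$ and $\{0\}$ at every other place. This proves (3), and Proposition~\ref{prop:special} gives (1) and (2).\qed

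\begin{remark}
The parity hypothesis is essential to this construction. A line of $R=0$ with even ramification index splits in $X_W$, and this raises the Picard rank.
\end{remark}

\section{Simply connected surfaces with arbitrary Brauer group}\label{sec:general}

Let $A=\bigoplus_i\Z/n_i$ with $n_i\ge2$, and let $(\Sigma_v)$ be as in Theorem~\ref{thm:general}.

\subsection{An ambient threefold}

\begin{lemma}\label{lem:threefold}
There is a smooth projective simply connected threefold $Y$ over $k$, with an embedding $A\subset\Br Y$ satisfying \textup{(H3)}, such that $\Sigma_v\subset\ev_v(Y(k))$ for all $v$.
\end{lemma}

\begin{proof}
Let $U_i\subset M_{n_i}^5$ be the open set of $5$-tuples that generate the matrix algebra. It is a $\PGL_{n_i}$-torsor over an open subset of the affine quotient of $M_{n_i}^5$ by conjugation \cite{Art}. The tuples with an invariant subspace of dimension $b$ have codimension at least $4b(n_i-b)\geq4$. Their image in the quotient has codimension at least $8b(n_i-b)-1\geq7$.

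The group $\Gm\times\prod\PGL_{n_i}$ acts freely on $(\A^5\setminus0)\times\prod U_i$, with $\Gm$ scaling all coordinates. The quotient $Q^\circ$ is smooth. It is open in the projective spectrum $Q$ of the ring of $\prod\PGL_{n_i}$-invariants, and its complement has codimension at least $5$. The space $(\A^5\setminus0)\times\prod U_i$ is $6$-connected. Hence $Q^\circ$ is simply connected, and
\[
\pi_2(Q^\circ(\C))\cong\pi_1\Bigl(\C^\times\times\prod\PGL_{n_i}(\C)\Bigr)\cong\Z\oplus A .
\]

The torsor gives Azumaya algebras of degrees $n_i$ on $Q^\circ$, and so a homomorphism $A\to\Br Q^\circ$. Any tuple of central simple $k$-algebras of degrees $n_i$ occurs as the fibre at a rational point, as one sees by choosing generators. By class field theory, there is thus a finite set $P\subset Q^\circ(k)$ such that all the algebras split at one point of $P$, the set $\ev_v(P)$ contains $\Sigma_v$ for every $v$, and $\ev_v(P)=\Ah$ for one finite place $v$.

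Let $Y\subset Q$ be a threefold cut out by hypersurfaces of large degree that pass through $P$ and are otherwise general. It is smooth and lies in $Q^\circ$. The smooth complete intersections of this multidegree contained in $Q^\circ$ form a connected family. So the Lefschetz theorem for general sections of a smooth quasi-projective variety \cite[II.1.2]{GM} applies to $Y$. It shows that $Y$ is simply connected and that $\HH_2(Y(\C),\Z)\cong\Z\oplus A$. Thus $\Pic\ol Y\cong\Z$, and $\#\Br\ol Y=\#A$ by \eqref{eq:kummer}. Every nonzero element of $A$ has nonconstant evaluation on $P$, so it does not come from $\Br k$. Hence $A\to\Br\ol Y$ is injective, and therefore bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Embed $Y$ in a projective space. Let $S$ be the finite set of places at which $\ev_v$ is not identically zero on $Y(k_v)$. It contains every $v$ with $\Sigma_v\neq\{0\}$, and no complex place.

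Fix $v\in S$. For each $\tau\in\Sigma_v$ choose $P_\tau\in Y(k)$ with $\ev_v(P_\tau)=\tau$. Take forms $g_1,\dots,g_r$ of equal degree whose common zeros are exactly the points $P_\tau$. Let $N$ be an anisotropic form over $k_v$ in $r$ variables, of degree at least $2$. Any power $F$ of $N(g_1,\dots,g_r)$ vanishes on $Y(k_v)$ only at the points $P_\tau$, and vanishes there to order at least $2$. Choose the powers so that $F$ has the same large degree $d$ for all $v\in S$.

Let $F'$ be a form of degree $d$ vanishing at each $P_\tau$ with nonzero differential on $Y$. For small $\epsilon\neq0$, the surface $F+\epsilon F'=0$ passes smoothly through each $P_\tau$, and misses the compact set on which $\ev_v\notin\Sigma_v$. By the implicit function theorem, all nearby members $X$ of $|\OO_Y(d)|(k_v)$ satisfy $\ev_v(X(k_v))=\Sigma_v$.

By weak approximation, choose a general member $X_0$ over $k$ with this property for all $v\in S$. Let $X_1$ be a general member through a rational point of $Y$. These span a Lefschetz pencil. Its smooth members are simply connected, and (H1) and (H2) are the classical theorems of Lefschetz \cite{Lam}. Hypothesis (H3) holds by Lemma~\ref{lem:threefold}, and (H4) holds because $d$ is large.

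Every member of the pencil is geometrically integral. By spreading out and the Lang--Weil estimates, there is a finite set $S'\supset S$ such that every member over $k_v$ has a $k_v$-point when $v\notin S'$. Apply Proposition~\ref{prop:special}, asking $X_t$ to be close to $X_0$ at the places of $S$ and close to $X_1$ at those of $S'\setminus S$. The resulting surface has points everywhere locally, and its evaluation sets are the $\Sigma_v$. The proposition gives (1) and (2).\qed

\end{document}
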